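\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}\newtheorem{definition}{Definition}\newtheorem*{remark*}{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Conditional symmetries of high order\\ and integrability of evolution equations\par}

\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{115mm}{\small
We consider analytic translation-invariant evolution equations of arbitrary order $r\geqslant2$ that have a constant solution.
We prove that such an equation either possesses a formal symmetry or obeys the following bound:
a generalized conditional symmetry that is polynomial in the derivatives of order greater than~$s$, $s\geqslant r$, has order at most~$Cs$,
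where $C$ depends only on the equation.
The dependence on $t$, $x$ and the lower derivatives is arbitrary.
Thus an infinite hierarchy of such conditional symmetries forces integrability.
We also show that every conditional symmetry of this kind and of order greater than $s+r$ solves a linear determining equation.
}\par\vspace{3mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A generalized conditional symmetry of an evolution equation is an ordinary differential constraint in the space variable that is preserved by the evolution.
A constraint of order~$\rho$ reduces the equation to a system of $\rho$ ordinary differential equations.
The notion goes back to Kaptsov~\cite{Kap92}, Fokas and Liu~\cite{FL} and Zhdanov~\cite{Zh},
and one of its main purposes is to provide multiparameter families of exact solutions for equations that are not integrable.
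This raises a basic question: can a nonintegrable equation have a whole hierarchy of such constraints, as integrable equations do?

Some restriction on the constraints is needed for the question to make sense.
Kunzinger and Popovych~\cite{KP} showed that conditional symmetries of order~$\rho$ correspond bijectively to $\rho$-parametric families of solutions.
Hence every analytic equation locally has conditional symmetries of all orders, and finding all of them amounts to solving the equation.
The constraints that are actually written down, however, are typically polynomial in the higher derivatives.

The answer is known for special kinds of constraints.
Generalized symmetries of arbitrarily high order imply the existence of a formal symmetry~\cite{IS}, and so do conservation laws of arbitrarily high order~\cite{SS}.
The existence of a formal symmetry is the standard integrability criterion of the symmetry approach~\cite{MSS}.
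A linear constraint preserved by a nonlinear operator of order~$r$ has order at most $2r+1$; this is the maximal dimension theorem for invariant subspaces~\cite{GS}, see also~\cite{KMO}.
These cases are not exhaustive, as the series of invariant manifolds of the Sawada--Kotera equation in~\cite{Bag} show.
To search for further constraints, Kaptsov proposed linear determining equations with undetermined coefficients~\cite{Kap98,KV}, which give a sufficient condition for compatibility.
In a different direction, the model-theoretic ranks of the inviscid Burgers equation, which measure its supply of algebraic constraints, were recently computed in~\cite{Kow}.
We know of no earlier bound for the order of general nonlinear constraints that are polynomial in the higher derivatives.

The purpose of this paper is to answer the above question for all such constraints and for the equations
\begin{equation}\label{Eq}
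u_t=H(u_0,u_1,\dots,u_r),\qquad r\geqslant2,
\end{equation}
where $u_k=\p^ku/\p x^k$.
We assume that $H$ is real analytic on a connected open set $\Omega\subset\RR^{r+1}$, that $\alpha:=H_{u_r}$ vanishes nowhere on~$\Omega$, and that the equation has a constant solution.
After a shift of~$u$ we have $0\in\Omega$ and $H(0)=0$.
The equation may be fully nonlinear, and no homogeneity is required.

The proof passes through resonances of formal multiwave solutions.
The idea that resonant interactions obstruct integrability is due to Zakharov and Schulman~\cite{ZS},
and we use the symbolic notation familiar from~\cite{SW,MN}.
The new points are that a resonance bounds the order of conditional symmetries, and that the absence of resonances yields a formal symmetry with local coefficients.

Throughout, $\mathcal E$ is a fixed equation of the form~\eqref{Eq}, and
\begin{gather*}
D_x=\p_x+\sum_ju_{j+1}\p_{u_j},\qquad D_t=\p_t+\sum_j(D_x^jH)\p_{u_j},\qquad H_*=\sum_{k=0}^rH_{u_k}D_x^k,\\
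\alpha_0=\alpha(0),\qquad \omega(\xi)=\sum_{k=0}^rH_{u_k}(0)\xi^k.
\end{gather*}

The main theorem is stated in Section~\ref{SecMain}.
In Section~\ref{SecLinear} we derive the linear determining equation.
Resonances are introduced in Section~\ref{SecWaves}.
The resonant and nonresonant cases are treated in Sections~\ref{SecBound} and~\ref{SecFormal}, respectively.
Applications are given in Section~\ref{SecExamples}, and the conclusion lists what remains open.

\section{Conditional symmetries and formal symmetries}\label{SecMain}

As in~\cite{KP}, we take conditional symmetries in canonical form, and we identify them with their characteristics.

\begin{definition}
A function $P=u_\rho-\eta(t,x,u_0,\dots,u_{\rho-1})$ is a \emph{generalized conditional symmetry} of~$\mathcal E$ of order~$\rho$ if $D_tP=0$ whenever $D_x^kP=0$ for $k=0,\dots,r$.
It is of \emph{type}~$s$, where $s\geqslant r$, if $\eta$ is a polynomial in the $u_j$ with $j>s$,
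whose coefficients are smooth functions of $(t,x,u_0,\dots,u_s)$ on a nonempty open subset of $\RR^2\times\Omega\times\RR^{s-r}$.
\end{definition}

The degree of the polynomial is not restricted. The open set may depend on~$P$ and may lie far from the constant solution.

Let $\mathcal A$ be the ring of germs at~$0$ of analytic functions of finitely many~$u_j$.
A \emph{formal symmetry} of~$\mathcal E$ is a first-order pseudodifferential series $\Lambda=\sum_{k\leqslant1}\lambda_kD_x^k$ over~$\mathcal A$ with $D_t(\Lambda)=[H_*,\Lambda]$.
We construct it from the canonical conservation laws, in the generating form that goes back to~\cite{CLL}.
Consider series
\[
p=\sum_{j\geqslant-1}p_j\xi^{-j},\qquad q=\omega(\xi)+\sum_{j\geqslant-1}q_j\xi^{-j},\qquad p_{-1}(0)=1,\quad q_j(0)=0,
\]
over~$\mathcal A$ that satisfy
\begin{equation}\label{EqRiccati}
q=\sum_{k=0}^rH_{u_k}(D_x+p)^k1,\qquad D_tp=D_xq.
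\end{equation}
The coefficient of $\xi^r$ in the first equation gives $p_{-1}=(\alpha_0/\alpha)^{1/r}$.
For $j\geqslant0$, the coefficient of $\xi^{r-1-j}$ expresses $p_j$ through the $p_i$ and $q_i$ with $i<j$.
The second equation then determines~$q_j$, provided that $D_tp_j\in D_x\mathcal A$.
The $p_j$ are the \emph{canonical densities}, and we say that all of them are conserved if this recursion never stops.

In that case $\mathcal E$ has a formal symmetry.
Indeed, introduce a symbol~$\psi$ with $D_x\psi=p\psi$ and $D_t\psi=q\psi$, so that $D_t\psi=H_*\psi$.
Since $D_x^k\psi=((p_{-1}\xi)^k+\cdots)\psi$ for all $k\in\mathbb Z$, the map $\Lambda\mapsto\Lambda\psi$ is a bijection from pseudodifferential series onto $\mathcal A((\xi^{-1}))\psi$.
Define $\Lambda$ by $\Lambda\psi=\xi\psi$.
Applying $D_t$ gives $(D_t(\Lambda)-[H_*,\Lambda])\psi=0$, as required.

\begin{theorem}\label{ThmMain}
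For every equation~$\mathcal E$ of the form~\eqref{Eq}, at least one of the following holds.

{\rm1.} All canonical densities are conserved, and $\mathcal E$ has a formal symmetry.

{\rm2.} There is a constant~$C$ such that, for every $s\geqslant r$, every generalized conditional symmetry of~$\mathcal E$ of type~$s$ has order $\rho\leqslant Cs$.

In particular, an equation with generalized conditional symmetries of a fixed type and of arbitrarily high order has a formal symmetry.
\end{theorem}

This is the combination of Theorems~\ref{ThmBound} and~\ref{ThmFormal} below.
The linear growth in~$s$ cannot be improved, because every conditional symmetry of order $s+1$ is of type~$s$.

\begin{remark*}
A generalized symmetry~$Q$ of order $\rho>r$ gives a conditional symmetry $Q/Q_{u_\rho}$ of type~$r$.
To see this, take the Fr\'echet derivative of $D_tQ=H_*Q$.
For $k\geqslant2$, the coefficient of $D_x^{k+r-1}$ expresses $D_x(|\alpha|^{-k/r}Q_{u_k})$ polynomially through the $u_j$ with $j>r$ and total derivatives of the $Q_{u_j}$ with $j>k$.
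A function is polynomial in the $u_j$, $j>r$, if its total $x$-derivative is.
Descending induction shows that $Q_{u_\rho}=c(t)|\alpha|^{\rho/r}$ and that $Q$ is polynomial in these variables.
So the existence of an infinite hierarchy of conditional symmetries of fixed type lies between the two usual definitions of integrability.
\end{remark*}

\section{Linear determining equations}\label{SecLinear}

We need the following result of Wittich, see \cite[Chapter~4]{Laine} and~\cite{GSW}.
If the equation $y^{(N)}+\sum_{j<N}c_j(x)y^{(j)}=0$ has entire coefficients and all its solutions have order of growth at most~$\lambda$, where $\lambda\geqslant1$,
then each $c_j$ is a polynomial of degree at most $(N-j)(\lambda-1)$.

\begin{lemma}\label{LemLinear}
Let $r\geqslant2$ and $\eta\in\CC[z_0,\dots,z_{N-1}]$.
If $z_N-\eta$ is a generalized conditional symmetry of the equation $z_t=z_r$, then $\deg\eta\leqslant1$.
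\end{lemma}

\begin{proof}
Put $D=\sum_{j<N-1}z_{j+1}\p_{z_j}+\eta\p_{z_{N-1}}$.
The hypothesis reads $D^r\eta=\sum_j\eta_{z_j}D^{j+r}z_0$.
Suppose that $d=\deg\eta\geqslant2$, and let $k$ be the largest index for which $f=\eta_{z_k}$ is not constant.
Then $\eta$ is the sum of a linear form and a polynomial in $z_0,\dots,z_k$.

Let $r=2$. The hypothesis becomes $\sum_{i,j\leqslant k}\eta_{z_iz_j}Dz_i\,Dz_j=0$, that is,
\[
f_{z_k}(Dz_k)^2+2(Dz_k)\sum_{j<k}z_{j+1}f_{z_j}+R=0,\qquad R\in\CC[z_0,\dots,z_k],\quad\deg R\leqslant d.
\]
If $k<N-1$, we split with respect to $Dz_k=z_{k+1}$.
If $k=N-1$, then $Dz_k=\eta$. In this case the first term, if nonzero, has degree at least $2d$, and the second, if nonzero, has degree between $d+1$ and $2d-1$.
Either way $f_{z_k}=0$ and $\sum_{j<k}z_{j+1}f_{z_j}=0$. So $f$ is constant, a contradiction.

Let $r\geqslant3$.
The vector fields $D$ and $\sum_j(D^{j+r}z_0)\p_{z_j}$ on~$\CC^N$ commute.
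Their flows give a holomorphic family $z(t,x;\varkappa)$ of joint solutions of $z_t=z_r$ and $z_N=\eta$ near $t=x=0$,
parameterized by the initial jet $\varkappa\in\CC^N$.
Each function~$y$ among $z$ and the $\p z/\p\varkappa_j$ solves $y_t=y_r$.
The Cauchy estimates give, for $0\leqslant i<r$,
\[
|\p_x^{rn+i}y(0,0)|=|\p_t^n\p_x^iy(0,0)|\leqslant c^{n+1}n!.
\]
Hence $y(0,\cdot)$ is entire of order at most $r/(r-1)$.
The functions $\p z/\p\varkappa_j$ at $t=0$ form a fundamental system of the equation $y^{(N)}=\sum_j\eta_{z_j}y^{(j)}$, whose coefficients are entire.
By Wittich's theorem, $f$ is a polynomial in~$x$ of degree at most $(N-k)/(r-1)<N-k$ along every solution.
Therefore $D^{N-k}f=0$.
On the other hand, let $l\leqslant k$ be the largest index with $f_{z_l}\ne0$.
Then $D^{N-l}f$ equals $\eta f_{z_l}$ plus terms of degree less than~$d$, so it is nonzero.
As $N-l\geqslant N-k$, this is a contradiction.
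\end{proof}

The next theorem says that linear determining equations in the spirit of~\cite{Kap98} are also necessary for constraints of high order.

\begin{theorem}\label{ThmLinear}
Let $P$ be a generalized conditional symmetry of~$\mathcal E$ of type~$s$ and of order $\rho>s+r$. Then, identically,
\begin{equation}\label{EqLDE}
D_tP=BP,\qquad B=\sum_{k=0}^rb_kD_x^k,\qquad b_r=\alpha,
\end{equation}
where the $b_k$ are smooth functions of $t,x,u_0,\dots,u_{s+r}$.
\end{theorem}

\begin{proof}
We work in the ring of polynomials in the $u_j$, $j>s$, over the smooth functions of $(t,x,u_0,\dots,u_s)$.
For real $\sigma\geqslant s$, give $u_j$ the weight $\max(j-\sigma,0)$ and the coefficients the weight zero.
Let $w_\sigma(f)$ be the largest weight of a monomial of~$f$.

The operator $D_x$ raises $w_\sigma$ by at most~1.
The function $D_x^jH$ is a sum of terms $f(u_0,\dots,u_r)u_{j_1}\cdots u_{j_l}$ with $j_i>r$ and $\sum_i(j_i-r)\leqslant j$.
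Hence $w_\sigma(D_x^jH)\leqslant\max(j+r-\sigma,0)$, and $D_t$ raises $w_\sigma$ by at most~$r$.
If $j\geqslant\sigma>r$, the only term of $D_x^jH$ of weight $j+r-\sigma$ is $\alpha u_{j+r}$.

We claim that $w_s(\eta)\leqslant\rho-s$.
Otherwise, since $w_\sigma(\eta)$ is continuous in~$\sigma$ and $w_{\rho-1}(\eta)=0$, there is $\sigma\in(s,\rho-1)$ with $w_\sigma(\eta)=\rho-\sigma$.
Let $\bar\eta$ be the part of~$\eta$ of this weight, and let $n=\lceil\sigma\rceil$.
The parts of $D_x$ and $D_t$ that raise the weight by exactly $1$ and~$r$ are
\[
\sum_{j\geqslant n}u_{j+1}\p_{u_j}\qquad\mbox{and}\qquad\alpha\sum_{j\geqslant n}u_{j+r}\p_{u_j}.
\]
Both treat $t,x,u_0,\dots,u_{n-1}$, and hence~$\alpha$, as constants.
The elimination of $u_{\rho+k}$ by means of $D_x^kP=0$ does not raise the weight.
So the part of weight $\rho-\sigma+r$ of the invariance criterion says that $u_\rho-\bar\eta$ is a conditional symmetry of $z_t=\alpha z_r$, where $z_j=u_{n+j}$,
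for all fixed values of $t,x,u_0,\dots,u_{n-1}$.
Fix values for which $\bar\eta\ne0$.
Each variable $z_j$ in~$\bar\eta$ has weight at most $\rho-1-\sigma$, so every monomial of $\bar\eta$ has degree at least two.
This contradicts Lemma~\ref{LemLinear} and proves the claim.

Now replace the generators $u_{\rho+k}$ by $P_k=D_x^kP$, with the same weights $\rho+k-s$.
By the claim, this change and its inverse do not raise~$w_s$.
In the new generators, $D_tP$ has weight at most $\rho-s+r$ and vanishes when all $P_k$ vanish.
It contains no product of two $P_k$, because $2(\rho-s)>\rho-s+r$.
Thus $D_tP=\sum_{k\leqslant r}b_kP_k$ with $w_s(b_k)\leqslant r-k$.
Comparing the coefficients of $u_{\rho+r}$ gives $b_r=\alpha$.
\end{proof}

\section{Formal multiwave solutions}\label{SecWaves}

For $f\in\mathcal A$, the symbol of its Taylor component of degree~$l$ is
\[
\hat f_l(\xi_1,\dots,\xi_l)=\sum_{j_1,\dots,j_l}f_{u_{j_1}\dots u_{j_l}}(0)\,\xi_1^{j_1}\cdots\xi_l^{j_l}.
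\]
Let $e_i$ be commuting symbols with $e_i^2=0$, $D_xe_i=\xi_ie_i$ and $D_te_i=\omega(\xi_i)e_i$.
For a finite index set~$I$ put $e_I=\prod_{i\in I}e_i$ and $\xi_I=\sum_{i\in I}\xi_i$.
The sum $U=\sum_{I\ne\varnothing}S_Ie_I$ with $S_{\{i\}}=1$ solves~$\mathcal E$ if and only if, for $|I|\geqslant2$,
\begin{equation}\label{EqRec}
S_I=\frac{T_I}{G_I},\qquad G_I=\sum_{i\in I}\omega(\xi_i)-\omega(\xi_I),\qquad
T_I=\sum_\pi\hat H_{|\pi|}\big((\xi_J)_{J\in\pi}\big)\prod_{J\in\pi}S_J.
\end{equation}
Here $\pi$ runs over the partitions of~$I$ into at least two blocks.
The polynomial $G_I$ has degree~$r$, with leading form $G^\circ_I=\alpha_0(\sum_{i\in I}\xi_i^r-\xi_I^r)$.
Iterating~\eqref{EqRec} represents $T_I$ as a sum over rooted trees with leaf set~$I$.
A tree contributes a polynomial times one factor $1/G_J$ for each proper subtree with leaf set~$J$, $|J|\geqslant2$.
Hence
\[
M_I:=\Pi_IT_I,\qquad\mbox{where}\quad \Pi_I=\prod_{J\subsetneq I,\ |J|\geqslant2}G_J,
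\]
is a polynomial.

\begin{definition}
The equation~$\mathcal E$ is \emph{nonresonant} if $G_I$ divides $M_I$ whenever $|I|\geqslant4$. Otherwise it is \emph{resonant}.
\end{definition}

In the rest of this section and in the next one, $I=\{1,\dots,m\}$ with $m\geqslant4$, and we write $\ell_0=\xi_I$ and $\ell_i=\xi_i$ for $i\in I$.
Expanding each $1/G_J$ around $1/G_J^\circ$ turns $S_I$ into a series of homogeneous rational functions of decreasing degrees, which we call its components.

\begin{lemma}\label{LemFactors}
Let $\gamma$ be an irreducible factor of $G_I^\circ$ and $Z=\{\gamma=0\}\subset\CC^m$.
Then no $\ell_i$ vanishes on~$Z$, no two of them are proportional on~$Z$, and $\gamma$ divides no $G_J^\circ$ with $J\subsetneq I$, $|J|\geqslant2$.
If $G_I$ does not divide~$M_I$, then for some such~$\gamma$ a component of $S_I$ has a pole along~$Z$.
\end{lemma}

\begin{proof}
After changing the sign of~$\ell_0$, we may regard $G_I^\circ$ as the function $\alpha_0\sum_{i=0}^m\pm\ell_i^r$ on the space $\sum_{i=0}^m\ell_i=0$.
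Consider a hyperplane $\ell_i=c\ell_j$, where $i\ne j$ and $c\in\CC$, and choose three further indices $k,k',k''$.
The derivations $\p_k-\p_{k'}$ and $\p_k-\p_{k''}$ are tangent to this hyperplane, and their product maps $G_I^\circ$ to a nonzero multiple of~$\ell_k^{r-2}$.
So $G_I^\circ$ does not vanish on the hyperplane, which proves the first two assertions.

If $\gamma$ divided $G_J^\circ$, it would not depend on~$\xi_i$ for $i\in I\setminus J$.
It would then divide the coefficient $-r\alpha_0(\ell_0-\ell_i)$ of $\xi_i^{r-1}$ in~$G_I^\circ$, which has just been excluded.

Finally, the components of $\Pi_IS_I=M_I/G_I$ have only powers of $G_I^\circ$ as denominators.
If the components of~$S_I$ are regular along every~$Z$, then those of $M_I/G_I$ are polynomials.
The ones of negative degree vanish, so $G_I$ divides~$M_I$.
\end{proof}

The following lemma is an elementary relative of the bounds for vanishing sums in function fields~\cite{BM}.

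\begin{lemma}\label{LemPowers}
For $Z$ as above there is a constant~$C$ with the following property.
If $N_0,\dots,N_m$ are homogeneous polynomials of degree~$n$, not all vanishing on~$Z$, and $\sum_i\ell_i^\rho N_i=0$ on~$Z$, then $\rho\leqslant C(n+1)$.
\end{lemma}

\begin{proof}
We use induction on the number of the $N_i$ that do not vanish on~$Z$.
This number cannot be one.
After renumbering, let $N_0$ and $N_1$ be two of them, and put $f=(\ell_1/\ell_0)^\rho N_1/N_0$.

Suppose that $f$ is constant on~$Z$, and restrict it to a generic curve section of the projectivization of~$Z$.
There $(\ell_1/\ell_0)^\rho$ has at least $\rho$ zeros, counted with multiplicity, whereas $N_0/N_1$ has at most $n\deg\gamma$.
So $\rho\leqslant n\deg\gamma$.

Otherwise $Vf\ne0$ on~$Z$ for one of the tangent vector fields $V=\gamma_{\xi_a}\p_{\xi_b}-\gamma_{\xi_b}\p_{\xi_a}$.
Divide the relation by $\ell_0^\rho N_0$, apply~$V$, and multiply by $\ell_0^\rho N_0^2\prod_i\ell_i$.
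The result is a relation of the same form, with the same~$\rho$ and with homogeneous polynomials of degree $2n+m+\deg\gamma-1$.
It has fewer nonvanishing terms, and at least one.
The induction hypothesis applies.
\end{proof}

\section{Resonances and order of conditional symmetries}\label{SecBound}

\begin{theorem}\label{ThmBound}
If $\mathcal E$ is resonant, then there is a constant~$C$ such that every generalized conditional symmetry of~$\mathcal E$ of type~$s$ has order $\rho\leqslant Cs$.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemFactors} we can fix $I$, $\gamma$, $Z$ and~$d_0$ such that the component of $S_I$ of degree~$d_0$ has a pole along~$Z$.
The constants $C_1,C_2,\dots$ below depend only on these data and on~$r$.
Let $P$ have type~$s$ and order~$\rho$. We may assume that $\rho>s+r$, so that~\eqref{EqLDE} holds.
We will evaluate $P$ on a multiwave solution in two ways.

\medskip\noindent{\it Step 1. Formal symbols.}
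Put $K=\CC[[t,x]]$ and $\Delta=\prod_{i=0}^m\ell_i\prod_{J\subset I,\,|J|\geqslant2}G_J^\circ$.
For an integer $c\geqslant0$, let $\mathcal S_c$ consist of the series $f=\sum_{d\leqslant c}f_d$, where $f_d$ is homogeneous of degree~$d$ in $\xi_1,\dots,\xi_m$ and
\[
\Delta^{2c-d}f_d\in K[\xi_1,\dots,\xi_m].
\]
Then $\mathcal S_c\subset\mathcal S_{c+1}$ and $\mathcal S_c\mathcal S_{c'}\subset\mathcal S_{c+c'}$, so $\mathcal S=\bigcup_c\mathcal S_c$ is a ring.
Each $\mathcal S_c$ is stable under $\p_t$ and~$\p_x$ and contains the polynomials of degree at most~$c$.
Moreover, $K[[\ell_i^{-1}]]\subset\mathcal S_0$.

\medskip\noindent{\it Step 2. Waves on an arbitrary background.}
For $\zeta=(\zeta_0,\zeta_1,\dots)\in\Omega\times\RR^\infty$, let $\bar u\in K$ be the formal solution of~$\mathcal E$ with $\p_x^j\bar u(0,0)=\zeta_j$.
Define $\varphi\in K$ by $\varphi_x=(\alpha_0/\alpha(\bar u))^{1/r}$ and $\varphi(t,0)=0$.
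Within this proof we let
\[
D_xe_i=\xi_i\varphi_xe_i,\qquad D_te_i=(\xi_i\varphi_t+\omega(\xi_i))e_i.
\]
For an operator $B=\sum_{k\leqslant r}b_kD_x^k$ with $b_r=\alpha$, put
\[
\mathcal G_J^B=\p_t+\xi_J\varphi_t+\sum_{i\in J}\omega(\xi_i)-\sum_kb_k(\bar u)(\p_x+\xi_J\varphi_x)^k.
\]
The part of $\mathcal G_J^B$ of degree~$r$ in the $\xi_i$ is multiplication by~$G_J^\circ$.
For $|J|\geqslant2$, the Neumann series therefore inverts $\mathcal G_J^B$ on~$\mathcal S$.
Each division by $G_J^\circ$ in this series is accompanied by a drop of the degree, so the inverse preserves every~$\mathcal S_c$.

We construct a solution $U=\bar u+\sum_{\varnothing\ne J\subset I}U_Je_J$ of~$\mathcal E$ with $U_J\in\mathcal S$.
For $J=\{i\}$ the equation is $\mathcal G_J^{H_*}U_J=0$.
Here the part of degree~$r$ vanishes, and the part of degree $r-1$ is a first-order operator in~$x$ with invertible leading coefficient.
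So there is a unique solution $U_J\in K[[\xi_i^{-1}]]$ that equals~1 at $x=0$.
For $|J|\geqslant2$ the equation prescribes $\mathcal G_J^{H_*}U_J$ as a polynomial in the $\xi_i$ and the $x$-derivatives of the $U_{J'}$, $J'\subsetneq J$.
This determines all~$U_J$, and they lie in~$\mathcal S_{C_1}$.
By Lemma~\ref{LemFactors}, the components of $U_J$ are regular along~$Z$ for $J\subsetneq I$.

For $\zeta=0$ we have $\varphi=x$ and $U_J=S_J$.
In general, each Taylor coefficient of $\Delta^{2C_1-d_0}U_{I,d_0}$ at $t=x=0$ is a polynomial in the~$\xi_i$ whose coefficients are analytic functions of finitely many~$\zeta_j$.
Since $\Omega$ is connected, $U_{I,d_0}$ has a pole along~$Z$ for a dense set of~$\zeta$.
After a translation of $t$ and~$x$, we can choose such a~$\zeta$ with $(0,0,\zeta)$ in the domain of~$P$.
Let $d$ be the largest degree for which $U_{I,d}$ has a pole along~$Z$. Then $d_0\leqslant d\leqslant C_1$.

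\medskip\noindent{\it Step 3. Two evaluations.}
Smooth functions are evaluated on~$U$ through their Taylor series.
Write $P(U)=\sum_{J\subset I}\Psi_Je_J$.
By~\eqref{EqLDE}, for $|J|\geqslant2$,
\[
\mathcal G_J^B\Psi_J=\sum_{J'\subsetneq J}\sum_{k=0}^rb_k(U)_{J\setminus J'}\,(\p_x+\xi_{J'}\varphi_x)^k\Psi_{J'},
\]
where $b_k(U)_{J\setminus J'}$ is the coefficient of $e_{J\setminus J'}$ in $b_k(U)$.
As $b_k$ has order at most $s+r$, these coefficients lie in $\mathcal S_{C_2s}$, whatever $\rho$ is.
The recursion is linear in~$\Psi$ and commutes with multiplication by~$\xi_i^\rho$.
Its initial data satisfy $\Psi_\varnothing\in K$ and $\xi_i^{-\rho}\Psi_{\{i\}}\in K[[\xi_i^{-1}]]$.
Hence, with $c=C_3s\geqslant C_1$,
\begin{equation}\label{EqFirst}
\Psi_I=X^\varnothing+\sum_{i=1}^m\ell_i^\rho X^i,\qquad X^\varnothing,X^i\in\mathcal S_c.
\end{equation}
On the other hand, direct substitution gives
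\begin{equation}\label{EqSecond}
\Psi_I=\sum_{k=0}^\rho P_{u_k}(\bar u)(\p_x+\ell_0\varphi_x)^kU_I+R,\qquad P_{u_\rho}=1.
\end{equation}
Here $R$ is built from the $U_J$ with $J\subsetneq I$, so its components are regular along~$Z$.

If $\rho+d\leqslant c$, we are done.
Otherwise compare the components of degree $\rho+d$ in~\eqref{EqFirst} and~\eqref{EqSecond}.
The series $X^\varnothing$ does not contribute.
By the maximality of~$d$, the sum $\sum_{i=0}^m\ell_i^\rho f_i$ is regular along~$Z$, where
\[
f_0=\varphi_x^\rho U_{I,d},\qquad f_i=-X^i_d\quad(i\in I).
\]
The function $f_0$ does have a pole along~$Z$, because $\varphi_x$ is a unit of~$K$.
Let $\nu\geqslant1$ be the largest order of the poles of the $f_i$ along~$Z$, and let $\Delta'$ be $\Delta$ with all factors~$\gamma$ removed.
The polynomials $N_i=\gamma^\nu(\Delta')^{2c-d}f_i$ are homogeneous of a common degree at most $C_4s$.
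They do not all vanish on~$Z$, whereas $\sum_i\ell_i^\rho N_i$ does.
Taking a suitable Taylor coefficient in $(t,x)$ gives polynomials over~$\CC$ with the same properties.
Lemma~\ref{LemPowers} now yields $\rho\leqslant C_5s$.
\end{proof}

\section{Nonresonance and formal symmetry}\label{SecFormal}

We return to the solution~\eqref{EqRec} and add one more wave, with index~$0$ and wave number $\xi_0=\xi$.
We write $0J$ for $\{0\}\cup J$.
Let $J=\{1,\dots,m\}$, $m\geqslant1$.
As a polynomial in~$\xi$, $G_{0J}$ has degree $r-1$ and leading coefficient $-r\alpha_0\xi_J$.
Therefore $G_{0J}=\Gamma_J\Gamma_J'$, where $\Gamma_J$ is irreducible with leading coefficient~$\xi_J$, and $\Gamma_J'$ has a constant leading coefficient.

We call $m$ \emph{degenerate} if $m=1$ and $\omega(0)=0$, or if $m=2$ and $\omega$ is an odd function.
The next two lemmas show that nonresonance of four and five waves also controls the interactions of fewer waves.

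\begin{lemma}\label{LemDoubling}
If $\mathcal E$ is nonresonant and $m$ is not degenerate, then $\Gamma_J$ divides $M_{0J}$.
\end{lemma}

\begin{proof}
For $m\geqslant3$ this follows from the definition.
If $m\in\{1,2\}$ is not degenerate, then neither is $2m$.
So it suffices to deduce the assertion for such an~$m$ from the assertion for~$2m$.

Let $J'=\{m+1,\dots,2m\}$.
We work over the field $\CC(\kappa,\kappa')((\xi^{-1}))$.
If $m=1$, put $\xi_1=\varepsilon$ and $\chi=\omega(0)$.
If $m=2$, put $(\xi_1,\xi_2)=(\kappa,\varepsilon-\kappa)$ and $\chi(\kappa)=\omega(\kappa)+\omega(-\kappa)$.
In both cases $\chi\ne0$.
The equation $G_{0J}=0$ has a unique solution that vanishes at $\xi=\infty$,
\[
\varepsilon=\varepsilon(\xi,\kappa)=\frac{\chi}{r\alpha_0}\,\xi^{1-r}+\cdots.
\]
Define the $\xi_j$, $j\in J'$, in the same way, with $\kappa'$ and $\varepsilon'=\varepsilon(\xi+\varepsilon,\kappa')$ in place of $\kappa$ and~$\varepsilon$.
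At the resulting point, $G_{0J}=G_{0J\cup J'}=0$.
No other $G_L$ with $|L|\geqslant2$ vanishes there:
\begin{itemize}\itemsep=0ex
\item
If $0\notin L$, the value of $G_L$ at $\xi=\infty$ is nonzero.
For $m=1$ it is $\omega(0)$.
For $m=2$ it is, up to interchanging $\kappa$ and~$\kappa'$, one of
$\omega(\pm\kappa)+\omega(\pm\kappa')-\omega(\pm\kappa\pm\kappa')$, $\chi(\kappa)$, $\chi(\kappa)-\omega(0)$ and $\chi(\kappa)+\chi(\kappa')-\omega(0)$.
These are nonzero because $r\geqslant2$, $\chi\ne0$ and $\chi(0)=2\omega(0)$.
\item
If $L=0L'$ with $L'\ne J,J',J\cup J'$, then $\xi_{L'}\ne0$ at $\xi=\infty$, and $G_L$ has degree $r-1$ in~$\xi$.
\item
$G_{0J'}\ne0$, because $\varepsilon'-\varepsilon(\xi,\kappa')=\varepsilon\,\p_\xi\varepsilon(\xi,\kappa')+\cdots\ne0$.
\end{itemize}
The factor $\Gamma'_{J\cup J'}$ does not vanish at our point, since it has a constant leading coefficient in~$\xi$ and the other wave numbers are bounded.
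So $\Gamma_{J\cup J'}$ vanishes, and hence so does $M_{0J\cup J'}$.
Thus the function $G_{0J}T_{0J\cup J'}$, which is regular at the point, has the value zero.

Only the trees that contain a subtree with leaf set~$0J$ contribute to this value.
Replace that subtree by a single leaf with wave number $\xi+\varepsilon$.
Since $G_{0J\cup L}=G_{0J}+G_{0L}|_{\xi\to\xi+\varepsilon}$ for $L\subset J'$, the value equals $T_{0J}\cdot T_{0J'}|_{\xi\to\xi+\varepsilon}$.
One of these two factors is therefore zero.
Up to relabeling, each of them is the value of $T_{0J}$ at a point of the irreducible hypersurface $\Gamma_J=0$ with $m$ algebraically independent coordinates.
Such a point is generic, so $\Gamma_J$ divides~$M_{0J}$.
\end{proof}

\begin{lemma}\label{LemOdd}
Let $\mathcal E$ be nonresonant and let $\omega$ be odd.
Then one of the polynomials $a(\xi)=\hat H_2(\xi,0)$ and $b(\kappa)=\hat H_2(\kappa,-\kappa)$ is zero.
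\end{lemma}

\begin{proof}
Here $r\geqslant3$. Let $i$ run over $\{1,2\}$ and $j$ over $\{3,4\}$, and put
\begin{gather*}
\xi_i=\kappa+\delta y_i,\qquad\xi_j=-\kappa+\delta y_j,\qquad y_{ij}=y_i+y_j,\\
v_0=\omega'(0),\qquad v_1=\omega'(\kappa),\qquad v_2=\omega''(\kappa).
\end{gather*}
We expand in~$\delta$ and abbreviate index sets by listing their elements.
To leading order,
\begin{gather*}
G_{ij}=\delta(v_1-v_0)y_{ij},\qquad G_{0ij}=\delta(v_1-\omega'(\xi))y_{ij},\\
G_{12j}=-\delta^2v_2y_{1j}y_{2j},\qquad G_{i34}=\delta^2v_2y_{i3}y_{i4}.
\end{gather*}
All other $G_L$, except $G_{1234}$ and $G_{01234}$, are nonzero at $\delta=0$.
From~\eqref{EqRec} we obtain, again to leading order,
\begin{gather*}
S_{ij}=\frac{b(\kappa)}{G_{ij}},\qquad S_{12j}=a(\kappa)\frac{S_{1j}+S_{2j}}{G_{12j}},\qquad S_{i34}=a(-\kappa)\frac{S_{i3}+S_{i4}}{G_{i34}},\\
T_{1234}=b(\kappa)(S_{123}+S_{124}+S_{134}+S_{234}).
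\end{gather*}
Hence $T_{1234}=\delta^{-3}F+\delta^{-2}F_1+\cdots$.
The coefficients of this series do not depend on~$\xi$, their denominators in the $y$'s are products of the~$y_{ij}$, and
\begin{gather*}
F=\frac{b(\kappa)^2}{(v_1-v_0)v_2}\Big(a(-\kappa)\sum_if(y_{i3},y_{i4})-a(\kappa)\sum_jf(y_{1j},y_{2j})\Big),\\
f(\lambda,\mu)=\frac{\lambda+\mu}{\lambda^2\mu^2}.
\end{gather*}
Put $\lambda=y_{13}$, $\mu=y_{23}$ and $Y=y_1+y_2+y_3+y_4$, so that $y_{24}=Y-\lambda$ and $y_{14}=Y-\mu$.
Since $f$ is symmetric and odd, both sums vanish at $Y=0$. Differentiating them gives $F=YF'+O(Y^2)$ with
\begin{equation}\label{EqFprime}
F'=\frac{2b(\kappa)^2}{(v_1-v_0)v_2}\cdot\frac{a(\kappa)(\lambda^2+\lambda\mu+\mu^2)+a(-\kappa)(\lambda^2-\lambda\mu+\mu^2)}{\lambda^3\mu^3}.
\end{equation}

Now keep $\xi,\kappa,y_1,y_2,y_3$ independent and put $Y=\delta\theta$. Then
\begin{gather*}
G_{1234}=\delta^2\big((v_1-v_0)\theta-v_2\lambda\mu\big)+O(\delta^3),\\
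G_{01234}=\delta^2\big((v_1-\omega'(\xi))\theta-v_2\lambda\mu\big)+O(\delta^3).
\end{gather*}
The equation $G_{01234}=0$ has a power series solution $\theta=\theta_0+O(\delta)$ with $\theta_0=v_2\lambda\mu/(v_1-\omega'(\xi))$.
For this solution $G_{1234}=\delta^2(\omega'(\xi)-v_0)\theta_0+O(\delta^3)$.
So no other $G_L$ vanishes, and nonresonance gives $T_{01234}=0$.

We count the orders of the poles at $\delta=0$.
The order of $S_L$ is $0$ for pairs containing~$0$ and at most $1$ for the other pairs.
It is at most $2$ for triples containing~$0$, and at most $3$ for the other triples and for quadruples containing~$0$.
Hence every partition in~\eqref{EqRec} other than $\{0\},\{1,2,3,4\}$ contributes $O(\delta^{-3})$ to $T_{01234}$, and
\[
0=T_{01234}=\delta^{-4}a(\xi)\,\frac{\theta_0F'+F_1|_{Y=0}}{(\omega'(\xi)-v_0)\theta_0}+O(\delta^{-3}).
\]
Suppose that $a\ne0$.
As $\theta_0$ depends on~$\xi$ while $F'$ and $F_1$ do not, we get $F'=0$.
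By~\eqref{EqFprime}, $b=0$.
\end{proof}

\begin{theorem}\label{ThmFormal}
If $\mathcal E$ is nonresonant, then all its canonical densities are conserved.
\end{theorem}

\begin{proof}
Suppose that $p_{-1},\dots,p_n$ and $q_{-1},\dots,q_{n-1}$ have been constructed, but that $g=D_tp_n$ does not belong to $D_x\mathcal A$.
We have $g(0)=0$.
The Taylor component of~$g$ of degree~$l$ is a total derivative if and only if $\hat g_l$ vanishes on the hyperplane $\xi_1+\dots+\xi_l=0$.
If this held for all~$l$, the variational derivative of~$g$ would vanish, and the homotopy formula would give $g\in D_x\mathcal A$.
Let $m$ be the smallest $l$ for which it fails, and let $J=\{1,\dots,m\}$.

Put $\mathbb E=\CC(\xi_1,\dots,\xi_m)[e_1,\dots,e_m]$ and
\[
U=\sum_{\varnothing\ne L\subset J}S_Le_L,\qquad\psi=e_0\sum_{L\subset J}S_{0L}e_L,
\]
where the $S_{0L}$ are expanded in powers of~$\xi^{-1}$.
The series $\psi$ is the unique solution of the linearized equation $D_t\psi=H_*(U)\psi$ in $\mathbb E((\xi^{-1}))e_0$ whose coefficient of $e_0$ is~1.
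The operator $D_x$ is invertible on the nilradical of~$\mathbb E$.
So the recursion~\eqref{EqRiccati}, with the coefficients $H_{u_k}(U)$, never stops in~$\mathbb E$.
It produces series $\tilde p$ and $\tilde q$ such that $\tilde p-\xi$ and $\tilde q-\omega(\xi)$ are nilpotent,
\[
\tilde p_j=p_j(U)\quad(j\leqslant n),\qquad\tilde q_n=D_x^{-1}g(U).
\]
The series $e_0\exp D_x^{-1}(\tilde p-\xi)$ solves the linearized equation, so it equals~$\psi$.
Therefore $\tilde p=D_x\psi/\psi$ and $\tilde q=D_t\psi/\psi$.

\medskip\noindent{\it Case 1: $m$ is not degenerate.}
No $G_L$ with $L\subset J$, $|L|\geqslant2$, vanishes on the hyperplane $\xi_J=0$.
This is clear for $L\ne J$.
For $L=J$ it holds because $\omega''\ne0$ if $m\geqslant3$, and because $\omega$ is not odd if $m=2$.
By Lemma~\ref{LemDoubling}, the denominator of $S_{0J}$ divides $\Gamma_J'\Pi_{0J}$.
Thus the coefficients of the expansions of all $S_{0L}$, $L\subset J$, have as denominators only products of the $\xi_{L'}$ with $L'\subsetneq J$ and of the $G_{L'}$ with $L'\subset J$.
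They are regular along $\xi_J=0$, and so is the coefficient of $e_J$ in~$\tilde q_n$.
Hence the coefficient $g(U)_J$ of $e_J$ in $g(U)=D_x\tilde q_n$ vanishes on $\xi_J=0$.

By the choice of~$m$, there is a polynomial~$f$ such that the Taylor series of $g-D_xf$ starts with the component of~$g$ of degree~$m$.
Then $g(U)_J=\xi_Jf(U)_J+\hat g_m$, and $f(U)_J$ is regular along $\xi_J=0$.
So $\hat g_m$ vanishes on this hyperplane, a contradiction.

\medskip\noindent{\it Case 2: $m$ is degenerate.}
Write $h=p_n$. Then
\[
\hat g_1(\xi_1)=\hat h_1(\xi_1)\,\omega(\xi_1),\qquad
\hat g_2=\hat h_2\cdot\big(\omega(\xi_1)+\omega(\xi_2)\big)+\hat h_1(\xi_1+\xi_2)\hat H_2.
\]
If $m=1$ and $\omega(0)=0$, then $\hat g_1(0)=0$, contrary to the choice of~$m$.
If $m=2$ and $\omega$ is odd, then $\hat g_2(\kappa,-\kappa)=\hat h_1(0)b(\kappa)$.
Now $\hat h_1(\xi_1)$ is the coefficient of $\xi^{-n}e_1$ in~$\tilde p$, that is, the coefficient of $\xi^{-n}$ in $\xi_1\hat H_2(\xi,\xi_1)/G_{01}$.
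Hence $\hat h_1(0)$ is the coefficient of $\xi^{-n}$ in $a(\xi)/(\omega'(0)-\omega'(\xi))$.
By Lemma~\ref{LemOdd}, $\hat h_1(0)b(\kappa)=0$, which again contradicts the choice of~$m$.
\end{proof}

The proof of Theorem~\ref{ThmMain} is complete.

\section{Examples}\label{SecExamples}

By Theorem~\ref{ThmMain}, a single nonconserved canonical density bounds the order of conditional symmetries of every type.
For several familiar classes this gives an exact criterion.

\begin{corollary}
Let $f$ be analytic on an interval containing~$0$.
The following equations have generalized conditional symmetries of a fixed type and of arbitrarily high order if and only if the stated condition holds:

{\rm1.} $u_t=u_r+f(u)$ with $r\geqslant2$ and $f(0)=0$: $f$ is linear.

{\rm2.} $u_t=(f(u)u_1)_x$ with $f>0$: $f=(c_1u+c_2)^{-2}$ for some constants $c_1$ and~$c_2$.

{\rm3.} $u_t=u_3+f(u)u_1$: $f$ is a polynomial of degree at most two.
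\end{corollary}

\begin{proof}
In the first case $p_{r-1}=(f'(0)-f'(u))/r$.
Since elements of $D_x\mathcal A$ vanish on constants, conservation of this density requires $f''f=0$.
In the second case $p_{-1}$ is a multiple of $h=f^{-1/2}$, and $D_th\equiv-h''fu_1^2$ modulo $D_x\mathcal A$.
In the third case $p_1=(f(0)-f(u))/3$, and $D_tf\equiv\frac12f'''u_1^3$.
So the conditions are necessary.
The remaining equations are linear equations, the diffusion equation of~\cite{BK} and the Gardner equation with its special cases.
They have generalized symmetries of arbitrarily high order, and the remark in Section~\ref{SecMain} applies.
\end{proof}

Thus the orders are bounded for the Fisher, Fitzhugh--Nagumo and porous medium equations.
The same holds for the Kuramoto--Sivashinsky equation $u_t=-u_4-u_2-uu_1$.
There $p_5$ equals $-u^2/16$ plus linear terms, and it is not conserved.

\section{Conclusion}

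Within the class~\eqref{Eq}, conditional symmetries that are polynomial in the higher derivatives do not lead to a new kind of integrability.
Either the equation passes all the integrability conditions of the symmetry approach, or their order is bounded.
This complements the no-go theorem of~\cite{KP}.
Conditional symmetries of every order always exist, but for an equation without a formal symmetry those of large order~$\rho$
must depend nonpolynomially on derivatives of order comparable to~$\rho$.

Three questions remain open.
\begin{enumerate}\itemsep=0ex
\item
We did not optimize the constant~$C$, and the proof does not recover the sharp bound $2r+1$ for linear constraints.
Sharp bounds for particular equations, together with Theorem~\ref{ThmLinear}, would be a natural starting point for complete classifications.
\item
The argument uses translation invariance and a constant solution.
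Without these assumptions one may have to admit formal symmetries with nonlocal coefficients.
\item
Constraints whose denominators involve derivatives of unbounded order, and more generally algebraic constraints, are not covered.
We do not know whether a hierarchy of such constraints also forces a formal symmetry.
\end{enumerate}

\end{document}
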